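\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Av}{\mathbb E}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof that $C^*(\F_2\times\F_2)$ fails the LLP]
{A short proof that $C^*(\F_2\times\F_2)$ fails \\ the local lifting property}
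\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ioana, Roydor and Ma recently showed that the full group C$^*$-algebra of $\F_2\times\F_2$ fails the local lifting property. We give a shorter proof. The three earlier arguments deform a basis of Walsh functions and then estimate Walsh degrees. Both steps are avoided here. Our almost commuting unitaries are made from Pauli matrices and one expander graph, and the contradiction comes directly from the relation $XZ=-ZX$.
\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

Kirchberg's local lifting property (LLP) \cite{Kir93} asks that unital completely positive maps into a quotient C$^*$-algebra can be lifted on each finite-dimensional operator system. Accounts of its role in the theory of tensor products can be found in \cite{Oz04b,Pis20}. The full C$^*$-algebra of a countable group has the LLP if the group is amenable \cite{CE76} or free \cite{Kir94}, and many more examples are given in \cite{FFW26}. Counterexamples based on property~(T) and relative property~(T) were found in \cite{Tho10,ISW20}.

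The case of $C^*(\F_2\times\F_2)=C^*(\F_2)\otimes_{\max}C^*(\F_2)$ was raised by Ozawa \cite{Oz04b,Oz13}. It was settled in November 2026, independently, by Ioana \cite{Ioa26}, Roydor \cite{Roy26} and Ma \cite{Ma26}. The purpose of this note is to give a simpler proof of their theorem.

\begin{main}\label{main}
The C$^*$-algebra $C^*(\F_2\times\F_2)$ fails the LLP.
\end{main}

Thus a maximal tensor product of two C$^*$-algebras with the LLP need not have the LLP. As in \cite{Ioa26,Roy26}, the conclusion extends to larger groups.

\begin{mcor}\label{products}
If a countable group $\Gamma$ contains $\F_2\times\F_2$, then $C^*(\Gamma)$ fails the LLP. This applies to $\Gamma=\Gamma_1\times\Gamma_2$ whenever each factor has a non-abelian free subgroup.
\end{mcor}

\subsection*{Comments on the proof of Theorem~\ref{main}}
Let $X_1,\ldots,X_n$ and $Z_1,\ldots,Z_n$ be the Pauli matrices on $(\C^2)^{\otimes n}$. Consider the two block-diagonal unitaries, with blocks indexed by pairs $(i,j)$, whose $(i,j)$-blocks are $X_i$ and $Z_j$. They commute outside the $n$ blocks with $i=j$, so they almost commute in the normalized Hilbert-Schmidt norm. To the first we adjoin the permutations of an expander acting on $i$, and to the second the same permutations acting on $j$. This gives two almost commuting families of a fixed size.

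The LLP would allow us to dilate these families, up to a small error, to two commuting von Neumann algebras $P$ and $Q$. Then $P$ can move the index $i$ along an edge of the expander. Lemma~\ref{transport} shows that $P$ can in fact move $i$ to a random index $k$, with an average error bounded independently of $n$. By going from the block $(i,j)$ to the block $(k,j)$ and back, $P$ implements $X_k$ on the block $(i,j)$. By going to $(i,k)$ and back, $Q$ implements $Z_k$ on the same block. This is impossible, because $P$ and $Q$ commute while $X_k$ and $Z_k$ anticommute.

Apart from the theorems of Arveson and Stinespring and the basic properties of full group C$^*$-algebras, we use two classical facts: the existence of expanders, and the Powers-St\o rmer inequality for von Neumann algebras. Section~2 states them and derives Lemma~\ref{transport}. The matrices are defined in Section~3, and Section~4 contains the proofs of Theorem~\ref{main} and Corollary~\ref{products}.

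\subsection*{Earlier work}
We use no result from \cite{Ioa26,Roy26,Ma26}, but we owe the general plan to these papers and to \cite{Ioa21}. The device of encoding a long list of unitaries by one block-diagonal unitary and an expander is due to Ioana \cite{Ioa21}. All three earlier proofs apply the standard form to a Stinespring dilation. Ma \cite{Ma26}, whose proof is the shortest of the three, uses permutations in place of quantum expanders, and so do we. The passage from the LLP to approximation in the Hilbert-Schmidt norm is that of \cite[Corollary~1.7]{ISW20}.

The difference lies in the matrices and in the obstruction. In each earlier proof, the second family encodes an exponentially large group of unitaries together with a small deformation of it. One computes the effect of the deformation on Walsh functions, shows that a vector in the standard form has low Walsh degree, and excludes such vectors by a further estimate (\cite[Lemma~2.5]{Ioa26}, \cite[Proposition~4.2]{Roy26}, \cite[Lemma~4]{Ma26}). Here the two families play symmetric roles, and these steps are replaced by one anticommutation relation. We also have no need to identify the standard form of a tensor product or to implement automorphisms on it.

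The earlier constructions do give something extra, namely commutators that are small in operator norm. Ours are small only in the Hilbert-Schmidt norm, which is all that Theorem~\ref{main} requires.

Lemma~\ref{transport} combines two known ideas. The first, due to Bures and Uhlmann \cite{Bur69,Uhl76}, is that vectors inducing close states on $P'$ are almost carried to one another by $P$. The second is to apply the Poincar\'e inequality of an expander after mapping into a Hilbert space; compare \cite[Appendix~A]{Oz04a}. The last step of our proof is an uncertainty relation of the kind behind monogamy of entanglement \cite{TFKW13}. Pauli matrices and spectral gap were combined in \cite{dlS22} to prove positive stability results.

\subsection*{AI declaration}
The proof and the text of this note were produced by Claude, an AI system.

\section{Preliminaries}

\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$. The symbols $\Av_i$, $\Av_{i,j}$ and $\Av_{i,j,k}$ denote averages over independent, uniformly distributed indices in $[n]$.

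Let $K$ and $H$ be Hilbert spaces with $K$ finite-dimensional, and let $\tau$ be the normalized trace of $\B(K)$. For $W\in\B(K,H)$, put $\|W\|_2=\tau(W^*W)^{1/2}$. Isometries have norm one, and
\[
\|xWy\|_2\leq\|x\|\,\|W\|_2\,\|y\|,\qquad x\in\B(H),\ y\in\B(K).
\]
With this norm $\B(K,H)$ is a Hilbert space, isomorphic to $H\otimes\overline K$. A von Neumann algebra $P\subset\B(H)$ acts on it by left multiplication, that is, as the von Neumann algebra $P\otimes1$.

\subsection{The local lifting property}
As usual, u.c.p.\ stands for unital completely positive.

\begin{definition}
Let $A$ be a unital C$^*$-algebra. We say that $A$ has the \emph{LLP} if, for each u.c.p.\ map $\varphi:A\to B/J$ into a quotient of a unital C$^*$-algebra $B$ and each finite-dimensional operator system $E\subset A$, the restriction $\varphi|_E$ lifts to a u.c.p.\ map $E\to B$.
\end{definition}

We regard a discrete group as a set of unitaries in its full C$^*$-algebra. If $\Lambda<\Gamma$, there is a u.c.p.\ map
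\begin{equation}\label{expectation}
\Phi:C^*(\Gamma)\to C^*(\Lambda)\quad\text{with}\quad\Phi(g)=g\quad\text{for all }g\in\Lambda.
\end{equation}
To obtain it, induce a faithful representation of $C^*(\Lambda)$ up to $\Gamma$ and compress to the original space. The compression fixes the elements of $\Lambda$ and sends those of $\Gamma\setminus\Lambda$ to $0$.

\subsection{Expanders}
The existence of expander graphs is needed in the following form; see \cite{Mar73} and \cite[Section~6.1]{BHV08}.

\begin{proposition}\label{gap}
There are $r\in\N$, $\kappa>0$ and an infinite set $I\subset\N$ with the following property. For each $n\in I$ there are permutations $\sigma_1,\ldots,\sigma_r$ of $[n]$ such that any vectors $\eta_1,\ldots,\eta_n$ in a Hilbert space $\cL$ satisfy
\begin{equation}\label{poincare}
\Av_{i,k}\|\eta_i-\eta_k\|^2\leq\kappa\sum_{s=1}^r\Av_i\|\eta_i-\eta_{\sigma_s(i)}\|^2.
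\end{equation}
\end{proposition}

\begin{proof}
We recall Margulis' argument. Let $g_1,\ldots,g_r$ generate $\SL_3(\Z)$. By property~(T), there is $\kappa>0$ such that $2\|f\|^2\leq\kappa\sum_s\|\rho(g_s)f-f\|^2$ for every vector $f$ in a unitary representation $\rho$ with no non-zero invariant vectors. Let $I$ be the set of orders of finite quotients of $\SL_3(\Z)$. Identify $[n]$ with such a quotient and let $\sigma_s$ be left multiplication by $g_s$. Now take for $\rho$ the translation representation on functions $[n]\to\cL$ of mean zero, and take $f(i)=\eta_i-\Av_k\eta_k$. Since $2\Av_i\|f(i)\|^2=\Av_{i,k}\|\eta_i-\eta_k\|^2$, we get \eqref{poincare}.
\end{proof}

The constants $r$ and $\kappa$ are fixed from now on. Whenever $n\in I$ is given, $\sigma_1,\ldots,\sigma_r$ are the corresponding permutations.

\subsection{Standard forms}
The next statement is the Powers-St\o rmer inequality for a general von Neumann algebra, due to Araki \cite{Ara74} and Haagerup \cite[Theorem~1.6 and Lemma~2.10]{Haa75}.

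\begin{theorem}\label{standard}
Every von Neumann algebra $M$ has a unital normal representation on a Hilbert space $L^2(M)$ in which one can choose, for each normal state $\omega$, a vector $\eta_\omega$ so that
\[
\omega(m)=\langle m\eta_\omega,\eta_\omega\rangle
\qquad\text{and}\qquad
\|\eta_\omega-\eta_\nu\|^2\leq\|\omega-\nu\|
\]
for all $m\in M$ and all normal states $\omega,\nu$.
\end{theorem}

\subsection{Moving vectors across an expander}

\begin{lemma}\label{transport}
Let $n\in I$, let $P\subset\B(\cH)$ be a von Neumann algebra, let $p_1,\ldots,p_r\in P$ be unitaries and let $\xi_1,\ldots,\xi_n\in\cH$ be unit vectors. Then there are contractions $w_{ki}\in P$, for $i,k\in[n]$, such that
\[
\Av_{i,k}\|w_{ki}\xi_i-\xi_k\|^2\leq2\kappa\sum_{s=1}^r\Av_i\|p_s\xi_i-\xi_{\sigma_s(i)}\|.
\]
\end{lemma}

\begin{proof}
Put $M=P'$. Let $\omega_i$ be the vector state of $\xi_i$ on $M$, and let $\eta_i=\eta_{\omega_i}\in L^2(M)$ be given by Theorem~\ref{standard}. Since $p_s$ is a unitary commuting with $M$, the vector $p_s\xi_i$ also induces $\omega_i$. The states of two unit vectors differ in norm by at most twice the distance between the vectors, so
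\begin{equation}\label{edge}
\|\eta_i-\eta_{\sigma_s(i)}\|^2\leq\|\omega_i-\omega_{\sigma_s(i)}\|\leq2\|p_s\xi_i-\xi_{\sigma_s(i)}\|.
\end{equation}

For $m\in M$ we have $\|m\eta_i\|^2=\omega_i(m^*m)=\|m\xi_i\|^2$. Hence there is a partial isometry $T_i:L^2(M)\to\cH$ which sends $m\eta_i$ to $m\xi_i$ and vanishes on $(M\eta_i)^\perp$. It intertwines the two actions of $M$, and it satisfies $T_i\eta_i=\xi_i$ and $T_i^*\xi_i=\eta_i$. Therefore $w_{ki}=T_kT_i^*$ is a contraction in $M'=P$, and
\[
\|w_{ki}\xi_i-\xi_k\|=\|T_k(\eta_i-\eta_k)\|\leq\|\eta_i-\eta_k\|.
\]
The lemma now follows from \eqref{poincare} and \eqref{edge}.
\end{proof}

\section{The finite matrix construction}\label{construction}

Fix $n\in I$ and put $K_n=(\C^2)^{\otimes n}$. Let $X_i$ and $Z_i$ be the unitaries on $K_n$ which act on the $i$-th tensor factor by
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\qquad\text{and}\qquad
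Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
respectively. Then $X_iZ_j=Z_jX_i$ if $i\neq j$, while $X_iZ_i=-Z_iX_i$.

Define unitaries $a_0,\ldots,a_r$ and $b_0,\ldots,b_r$ on $D_n=\C^n\otimes\C^n\otimes K_n$ by
\begin{align*}
a_0(e_i\otimes e_j\otimes\zeta)&=e_i\otimes e_j\otimes X_i\zeta,
&a_s(e_i\otimes e_j\otimes\zeta)&=e_{\sigma_s(i)}\otimes e_j\otimes\zeta,\\
b_0(e_i\otimes e_j\otimes\zeta)&=e_i\otimes e_j\otimes Z_j\zeta,
&b_s(e_i\otimes e_j\otimes\zeta)&=e_i\otimes e_{\sigma_s(j)}\otimes\zeta,
\end{align*}
where $i,j\in[n]$, $\zeta\in K_n$ and $1\leq s\leq r$.

For $s\geq1$, the unitary $a_s$ acts only on the first factor, on which every $b_t$ acts trivially. The same holds for the second factor with $a$ and $b$ exchanged. Thus
\begin{equation}\label{commutators}
[a_s,b_t]=0\quad\text{if }(s,t)\neq(0,0),
\qquad
\|[a_0,b_0]\|_2^2=\Av_{i,j}\|[X_i,Z_j]\|_2^2=\frac4n.
\end{equation}

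\section{Proof of Theorem~\ref{main}}

We begin by showing that the two families stay a definite distance from having a commuting dilation, uniformly in $n$.

\begin{proposition}\label{obstruction}
Let $n\in I$ and let $V:D_n\to H$ be an isometry into a Hilbert space. Let $p_0,\ldots,p_r,q_0,\ldots,q_r$ be unitaries on $H$ with $[p_s,q_t]=0$ for all $s,t$. Suppose that
\[
\|p_sV-Va_s\|_2\leq\eps
\qquad\text{and}\qquad
\|q_sV-Vb_s\|_2\leq\eps,\qquad0\leq s\leq r.
\]
Then $2\eps+4\sqrt{2\kappa r\eps}\geq1$.
\end{proposition}

\begin{proof}
Put $\delta=\sqrt{2\kappa r\eps}$. Let $P$ and $Q$ be the von Neumann algebras generated by the $p_s$ and by the $q_s$, respectively. They commute with each other.

For $W\in\B(D_n,H)$, define $W_{ij}\in\B(K_n,H)$ by $W_{ij}\zeta=W(e_i\otimes e_j\otimes\zeta)$. Then $\|W\|_2^2=\Av_{i,j}\|W_{ij}\|_2^2$, so $\Av_{i,j}\|W_{ij}\|_2\leq\|W\|_2$. Each $V_{ij}$ is an isometry, and for $1\leq s\leq r$ the hypothesis gives
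\begin{align}
\Av_{i,j}\|p_0V_{ij}-V_{ij}X_i\|_2&\leq\eps,
&\Av_{i,j}\|p_sV_{ij}-V_{\sigma_s(i)j}\|_2&\leq\eps,\label{blocks-p}\\
\Av_{i,j}\|q_0V_{ij}-V_{ij}Z_j\|_2&\leq\eps,
&\Av_{i,j}\|q_sV_{ij}-V_{i\sigma_s(j)}\|_2&\leq\eps.\label{blocks-q}
\end{align}

\smallskip
\noindent\emph{Step 1. Implementing $X_k$ in $P$.}
For each $j$, apply Lemma~\ref{transport} to $P$, acting on $\cH=\B(K_n,H)$, and to the unit vectors $V_{1j},\ldots,V_{nj}$. This gives contractions $w^j_{ki}\in P$. Averaging over $j$ and using \eqref{blocks-p} and the Cauchy-Schwarz inequality, we get
\begin{equation}\label{moved}
\Av_{i,j,k}\|w^j_{ki}V_{ij}-V_{kj}\|_2\leq\delta.
\end{equation}
The contraction $x_{ijk}=w^j_{ik}\,p_0\,w^j_{ki}\in P$ satisfies
\begin{align*}
x_{ijk}V_{ij}-V_{ij}X_k
={}&w^j_{ik}p_0\,(w^j_{ki}V_{ij}-V_{kj})
+w^j_{ik}\,(p_0V_{kj}-V_{kj}X_k)\\
&+(w^j_{ik}V_{kj}-V_{ij})X_k.
\end{align*}
By \eqref{moved}, the first and third terms have average norm at most $\delta$. By \eqref{blocks-p}, the second has average norm at most $\eps$. Hence
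\begin{equation}\label{x}
\Av_{i,j,k}\|x_{ijk}V_{ij}-V_{ij}X_k\|_2\leq2\delta+\eps.
\end{equation}

\smallskip
\noindent\emph{Step 2. Implementing $Z_k$ in $Q$.}
Repeat Step~1 with the two indices exchanged. That is, for each $i$, apply Lemma~\ref{transport} to $Q$ and $V_{i1},\ldots,V_{in}$, and use \eqref{blocks-q} in place of \eqref{blocks-p}. We obtain contractions $y_{ijk}\in Q$ with
\begin{equation}\label{y}
\Av_{i,j,k}\|y_{ijk}V_{ij}-V_{ij}Z_k\|_2\leq2\delta+\eps.
\end{equation}

\smallskip
\noindent\emph{Step 3. Anticommutation.}
Fix $i,j,k$. Write $x=x_{ijk}$, $y=y_{ijk}$ and $W=V_{ij}$, and put $R=xW-WX_k$ and $S=yW-WZ_k$. Then
\[
xyW-WX_kZ_k=xS+RZ_k,
\qquad
yxW-WZ_kX_k=yR+SX_k.
\]
Since $xy=yx$ and $X_kZ_k=-Z_kX_k$, the difference of the left sides is $2WZ_kX_k$, which has norm $2$. The difference of the right sides has norm at most $2\|R\|_2+2\|S\|_2$. Thus $1\leq\|R\|_2+\|S\|_2$. Averaging over $i,j,k$ and using \eqref{x} and \eqref{y} gives $1\leq4\delta+2\eps$.
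\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{products}]
Let $\Gamma$ be $\F_2\times\F_2$, or any countable group containing it. Since $\F_{r+1}<\F_2$, the group $\Gamma$ has a subgroup $\Lambda=\F_{r+1}\times\F_{r+1}$. Let $u_0,\ldots,u_r$ and $v_0,\ldots,v_r$ be free generators of the two factors of $\Lambda$.

Let $B=\prod_{n\in I}\B(D_n)$ be the C$^*$-algebra of bounded sequences, and let $J\subset B$ be the closed two-sided ideal of those $(z_n)$ with $\|z_n\|_2\to0$. Write $a_{n,s}$ and $b_{n,s}$ for the unitaries on $D_n$ defined in Section~\ref{construction}. By \eqref{commutators}, there is a unital $*$-homomorphism $\theta:C^*(\Lambda)\to B/J$ with
\[
\theta(u_s)=(a_{n,s})_n+J,\qquad\theta(v_s)=(b_{n,s})_n+J,\qquad0\leq s\leq r.
\]

Suppose that $C^*(\Gamma)$ has the LLP. Let $\Phi$ be as in \eqref{expectation}, and let $E\subset C^*(\Gamma)$ be the operator system spanned by $1$, the $u_s$, the $v_s$ and their adjoints. Then $(\theta\circ\Phi)|_E$ has a u.c.p.\ lift $(\psi_n)_n:E\to B$. In particular,
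\[
\|\psi_n(u_s)-a_{n,s}\|_2\to0
\qquad\text{and}\qquad
\|\psi_n(v_s)-b_{n,s}\|_2\to0.
\]
By Arveson's theorem \cite{Arv69}, each $\psi_n$ extends to a u.c.p.\ map $C^*(\Gamma)\to\B(D_n)$. By Stinespring's theorem \cite{Sti55}, the extension has the form $V_n^*\pi_n(\cdot)V_n$, where $\pi_n$ is a unital representation on a Hilbert space $H_n$ and $V_n:D_n\to H_n$ is an isometry. Expanding the square, we find
\begin{align*}
\|\pi_n(u_s)V_n-V_na_{n,s}\|_2^2
&=2\operatorname{Re}\tau\big(a_{n,s}^*(a_{n,s}-\psi_n(u_s))\big)\\
&\leq2\|a_{n,s}-\psi_n(u_s)\|_2\to0,
\end{align*}
and likewise $\|\pi_n(v_s)V_n-V_nb_{n,s}\|_2\to0$. The unitaries $p_s=\pi_n(u_s)$ and $q_t=\pi_n(v_t)$ commute for all $s,t$. Since $r$ and $\kappa$ do not depend on $n$, this contradicts Proposition~\ref{obstruction} once $n\in I$ is large enough.
\end{proof}

\end{document}
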